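\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\inp}{p^{(0)}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\title{A short proof of the total crossing formula for the multi-species asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of de Gier, Mead and Wheeler for total crossing probabilities in the multi-species asymmetric exclusion process ($r$-ASEP), and also of their formula for the transition probability of the $2$-TASEP. Both come from the Bethe ansatz integral of Tracy and Widom, which we prove without vertex models, contour deformations or cancellation of residues. At time zero the integral defines a matrix that commutes with the generator and agrees with the identity when the rightmost particle is far from the others. A maximum principle shows that such a matrix is the identity.
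\end{abstract}

\maketitle

\section{Introduction}

In the asymmetric simple exclusion process (ASEP), particles perform biased random walks on $\Z$ and no site may hold more than one of them. The model is integrable, and for $n$ particles its transition probability is a contour integral of Bethe eigenfunctions. Sch\"utz \cite{Schutz} found such formulas in the totally asymmetric case (TASEP) and for two particles, and Tracy and Widom \cite{TW08} found them in general. It is easy to see that their integral solves the master equation. The hard part is the initial condition: at time zero $n!-1$ terms must add up to zero, and in general they do not vanish one by one.

\subsection{Multi-species exclusion processes}

The ASEP with $r$ ordered species is also integrable, because its local generators represent a Hecke algebra \cite{AR,AB}. Tracy and Widom \cite{TW13} extended their formula to this process. To verify the initial condition they group the permutations by inversion sets, change variables, shrink contours in two stages, and cancel the resulting lower-dimensional integrals in pairs. Lee \cite{Lee} put the formula in matrix form, referring to their argument for the initial condition. Lee and Raimbekov \cite{LR} found factorized amplitudes for some initial orders of two species.

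De Gier, Mead and Wheeler \cite{dGMW} obtained an explicit formula for \emph{total crossing}, in which the species reverse their order completely. Their proof uses the orthogonality theorem, the Cauchy identity and a symmetrization formula for the coloured vertex models of Borodin and Wheeler \cite{BW}, followed by a limit from discrete to continuous time. Borodin and Bufetov \cite{BB} recently took the same route for arbitrary initial orders. By a separate nested Bethe ansatz computation, \cite{dGMW} also gives all transition probabilities of the $2$-TASEP.

Related single-species results rest on residue analysis as well. The spectral theory in \cite{BCPS} reduces its orthogonality statement for the ASEP to \cite{TW08}, and the formula on a ring \cite{LSW} is proved by cancellations of the same kind. Recent work on the half-line \cite{GGGMW} controls the contour deformations through vanishing and divisibility properties of the Bethe function. In this paper we replace the residue analysis by a few lines of linear algebra.

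\subsection{Model outline}

Fix $q\ge0$. Each site of $\Z$ is empty (label $0$) or holds a particle of one of the types $1,\dots,r$, and there are $n$ particles. Labels $(\alpha,\beta)$ on neighbouring sites are exchanged at rate $1$ if $\alpha>\beta$ and at rate $q$ if $\alpha<\beta$. The $r$-TASEP is the case $q=0$.

A configuration is a pair $(x,c)$. The positions $x$ lie in $\W=\{x\in\Z^n:x_1<\dots<x_n\}$, and the word $c\in\{1,\dots,r\}^n$ lists the types from left to right. Let $V$ be the vector space with basis $|c\rangle$. Let $T_i$ act on the letters in places $i,i+1$ by
\begin{equation}\label{eq:T}
T_i|\alpha\beta\rangle=
\begin{cases}
|\beta\alpha\rangle, & \alpha\ge\beta,\\
q|\beta\alpha\rangle+(1-q)|\alpha\beta\rangle, & \alpha<\beta,
\end{cases}
\qquad\text{and put}\qquad B_i=T_i+q .
\end{equation}
Write $e_i$ for the unit vectors of $\Z^n$, $|x|=\sum_i x_i$, and $\mathcal C(x)=\{i:x_{i+1}=x_i+1\}$. The generator is the matrix $L$, indexed by $\W$ and with entries in $\End(V)$, whose non-zero entries are among
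\begin{equation}\label{eq:L}
L(y+e_i,y)=1,\qquad L(y-e_i,y)=q,\qquad L(y,y)=-n(1+q)+\sum_{i\in\mathcal C(y)}B_i .
\end{equation}
Indeed, each pair of adjacent particles blocks two jumps of total rate $1+q$, and exchanges its types with generator $T_i-1$. The rates are bounded, so the probability of passing from $(y,c)$ to $(x,c')$ in time $t$ is $\langle c'|e^{tL}(x,y)|c\rangle$. Every row and column of $L$ has finitely many non-zero entries, so products with $L$ involve only finite sums.

\subsection{Main results}

We prove the two main theorems of \cite{dGMW}. The first concerns the $2$-TASEP with $m$ particles of type $2$. Here we identify a word with the list $p=(p_1<\dots<p_m)$ of places in which it has the letter $2$.

\begin{thm}[{\cite[Theorem 1.1]{dGMW}}]\label{thm:2TASEP}
Let $q=0$ and $\mu,\nu\in\W$. The probability of passing from $(\mu,\inp)$ to $(\nu,p)$ in time $t\ge0$ is
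\begin{equation}\label{eq:2TASEP}
\oint\prod_{i=1}^m\frac{\dd u_i}{2\pi\ii}\prod_{j=1}^n\frac{\dd z_j}{2\pi\ii}\;P(\nu,p;t)\prod_{j=1}^n z_j^{-\mu_j-1}\prod_{i=1}^m\prod_{j=1}^{\inp_i}\frac{1-z_j}{u_i-z_j},
\end{equation}
where the contours are positively oriented circles about $0$ with $|z_j|<|u_i|<1$, and
\begin{multline}\label{eq:P}
P(\nu,p;t)=\sum_{\pi\in S_n}\sgn(\pi)\prod_{j=1}^n\left(\frac{1-z_j}{1-z_{\pi(j)}}\right)^{j}z_{\pi(j)}^{\nu_j}\,e^{(z_j^{-1}-1)t}\prod_{i=1}^m\prod_{j=1}^{p_i}\frac1{1-z_{\pi(j)}}\\
\times\sum_{\sigma\in S_m}\sgn(\sigma)\prod_{i=1}^m\left(\frac{1-u_i}{1-u_{\sigma(i)}}\right)^{i}\prod_{j=1}^{p_i-1}\bigl(u_{\sigma(i)}-z_{\pi(j)}\bigr).
\end{multline}
As a vector indexed by $p$ and a function of $\nu\in\Z^n$, $P$ satisfies the free evolution $\partial_tP(\nu)=\sum_iP(\nu-e_i)-nP(\nu)$ and the boundary conditions $P(\nu)=T_iP(\nu+e_{i+1})$ for $\nu_i=\nu_{i+1}$.
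\end{thm}

\subsubsection{Total crossing for $r$ species}

The second theorem is our principal aim. Let there be $n_k\ge1$ particles of type $k$. Record their initial and final positions as
\[
\mu^{(k)}=\bigl(\mu^{(k)}_1>\dots>\mu^{(k)}_{n_k}\bigr),\qquad \lambda^{(k)}=\bigl(\lambda^{(k)}_1>\dots>\lambda^{(k)}_{n_k}\bigr).
\]
Let $(\mu_1,\dots,\mu_n)$ be the concatenation of $\mu^{(1)},\dots,\mu^{(r)}$, and split $(z_1,\dots,z_n)$ in the same way into blocks $z^{(1)},\dots,z^{(r)}$.

\begin{thm}[{\cite[Theorem 1.2]{dGMW}}]\label{thm:cross}
Let $q\ge0$, $q\ne1$. Suppose that $\mu^{(k)}_i>\mu^{(l)}_j$ and $\lambda^{(k)}_i<\lambda^{(l)}_j$ for all $k<l$ and all $i,j$. Then
\begin{multline}\label{eq:cross}
\PP(\vec\mu\to\vec\lambda;t)=\left(\frac{1-q}{2\pi\ii}\right)^n\oint_C\dd z_1\cdots\oint_C\dd z_n\prod_{i<j}\frac{z_j-z_i}{z_j-qz_i}\;\prod_{k=1}^r\mathsf F_{\lambda^{(k)}}\bigl(z^{(k)}\bigr)\\
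\times\prod_{j=1}^n\exp\left[\frac{(1-q)^2z_jt}{(1-z_j)(1-qz_j)}\right]\frac1{(1-z_j)(1-qz_j)}\left(\frac{1-qz_j}{1-z_j}\right)^{\mu_j},
\end{multline}
where $C$ is a small negatively oriented circle about $1$, and
\begin{equation}\label{eq:F}
\mathsf F_\lambda(u_1,\dots,u_N)=\sum_{\sigma\in S_N}\prod_{i<j}\frac{u_{\sigma(j)}-qu_{\sigma(i)}}{u_{\sigma(j)}-u_{\sigma(i)}}\prod_{i=1}^N\left(\frac{1-u_{\sigma(i)}}{1-qu_{\sigma(i)}}\right)^{\lambda_i}.
\end{equation}
\end{thm}

At $q=1$ the variables $z_j$ degenerate. In the variables of Lemma~\ref{lem:cross} the result holds for that value too.

\subsubsection{Method of proof}

Both theorems are deduced from the general formula of Tracy and Widom, Theorem~\ref{thm:general} below, which we prove in full. The Bethe ansatz with matrix amplitudes goes back to Yang \cite{Yang}, and our scattering matrix is that of \cite{TW13,Lee}. The passage from Hecke relations to the Yang--Baxter equation is classical \cite{Jimbo}, and the nested wave function \eqref{eq:P} is due to \cite{dGMW}.

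The new step is the treatment of the initial condition. We check the backward equation as well as the forward one, which takes one more use of the same two-particle identity. The integral at time zero then commutes with $L$, and this allows us to move the rightmost particle away from the others until the claim becomes evident. Extremal arguments of this kind are familiar for difference equations, but we do not know of an earlier use for this purpose.

Section~\ref{se:bethe} proves the general formula. Section~\ref{se:cross} computes one matrix element of it to obtain Theorem~\ref{thm:cross}, and Section~\ref{se:2TASEP} derives Theorem~\ref{thm:2TASEP}. The standard algebraic relations are checked in Appendix~\ref{se:YB}, so that no result of the papers above is assumed.

\section{Bethe ansatz approach}\label{se:bethe}

\subsection{Scattering matrices}

Define
\[
\kappa(a,b)=\frac{b-a}{1-(1+q)a+qab},\qquad S_i(a,b)=\kappa(a,b)B_i-1,\qquad M_i(a,b)=1+qab-bB_i .
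\]
From \eqref{eq:T} we have $B_i^2=(1+q)B_i$, and therefore
\begin{equation}\label{eq:SM}
S_i(a,b)M_i(b,a)=M_i(b,a)S_i(a,b)=-M_i(a,b).
\end{equation}
For $q\neq1$ the M\"obius involution $\theta(a)=(1-a)/(1-qa)$ gives the alternative expression
\begin{equation}\label{eq:theta}
\kappa(a,b)=\frac{\theta(a)-\theta(b)}{\theta(a)-q\theta(b)} .
\end{equation}

A permutation $\sigma\in S_n$ acts on functions of $\xi=(\xi_1,\dots,\xi_n)$ by $\xi_j\mapsto\xi_{\sigma(j)}$. Let $s_i$ be the transposition of $i$ and $i+1$. For a rational function $F$ of $\xi$ with values in $\End(V)$, put
\[
\tau_iF=(s_iF)\,S_i(\xi_i,\xi_{i+1}).
\]

\begin{lem}\label{lem:YB}
The map $s_i\mapsto\tau_i$ extends to an action $\sigma\mapsto\tau_\sigma$ of $S_n$.
\end{lem}

\noindent This is a restatement of the Yang--Baxter equation, and its proof is in Appendix~\ref{se:YB}.

We have $\tau_\sigma F=(\sigma F)A_\sigma$, where the amplitudes $A_\sigma=\tau_\sigma1$ obey
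\begin{equation}\label{eq:A}
A_{\mathrm{id}}=1,\qquad A_{\sigma s_i}=S_i(\xi_{\sigma(i)},\xi_{\sigma(i+1)})A_\sigma .
\end{equation}
Following a reduced word, we see that $A_\sigma$ is a product with one factor $S_\bullet(\xi_i,\xi_j)$ for each \emph{inversion} of $\sigma$, that is, for each pair $i<j$ with $\sigma^{-1}(i)>\sigma^{-1}(j)$. In particular $A_\sigma$ is holomorphic at $\xi=0$.

\subsection{Transition probability}

For $x\in\Z^n$ write $\xi^x=\prod_j\xi_j^{x_j}$, and define
\[
\Psi_x=\sum_{\sigma\in S_n}\tau_\sigma(\xi^x)=\sum_{\sigma\in S_n}A_\sigma\prod_{j=1}^n\xi_{\sigma(j)}^{x_j},\qquad
E=\sum_{j=1}^n\bigl(\xi_j^{-1}+q\xi_j-1-q\bigr).
\]
Let $\CT F=\oint F\prod_j\dd\xi_j/(2\pi\ii\,\xi_j)$, taken over small positively oriented circles about $0$, denote the constant term of a Laurent expansion at the origin.

\begin{thm}[\cite{TW13}]\label{thm:general}
For all $q\ge0$, $t\ge0$ and $x,y\in\W$,
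\begin{equation}\label{eq:general}
e^{tL}(x,y)=\CT\bigl[e^{tE}\,\Psi_x\,\xi^{-y}\bigr].
\end{equation}
\end{thm}

\begin{proof}
Put $G(x,y)=\CT[\Psi_x\xi^{-y}]$. We show that
\begin{equation}\label{eq:three}
\text{\textbf{i.}}\ \ \sum_{x'\in\W}L(x,x')\Psi_{x'}=E\Psi_x,\qquad
\text{\textbf{ii.}}\ \ GL=LG,\qquad
\text{\textbf{iii.}}\ \ G=I .
\end{equation}
By \textbf{i} and \textbf{iii} we then have $L^k(x,y)=(L^kG)(x,y)=\CT[E^k\Psi_x\xi^{-y}]$ for all $k\ge0$. Summing the exponential series, which converges uniformly on the contours, gives \eqref{eq:general}.

The action of $L$ on monomials is read off from \eqref{eq:L}. For $x,y\in\W$,
\begin{align}
\sum_{x'\in\W}L(x,x')\,\xi^{x'}&=E\,\xi^x-\sum_{i\in\mathcal C(x)}\xi^{x-e_{i+1}}M_i(\xi_i,\xi_{i+1}),\label{eq:forward}\\
\sum_{y'\in\W}\xi^{-y'}L(y',y)&=E\,\xi^{-y}-\sum_{i\in\mathcal C(y)}\xi^{-y-e_i}M_i(\xi_{i+1},\xi_i).\label{eq:backward}
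\end{align}
In each line the $i$-th correction removes the two blocked jumps and inserts $B_i$. The monomial in that correction is symmetric in $\xi_i,\xi_{i+1}$.

\medskip\noindent\textbf{i. Forward equation.}
Let $v\in\Z^n$ have $v_i=v_{i+1}$, and let $F=\xi^vM_i(\xi_i,\xi_{i+1})$. By \eqref{eq:SM} we have $\tau_iF=-F$, so that
\begin{equation}\label{eq:BC}
0=\sum_\sigma\tau_\sigma F=\Psi_v+q\Psi_{v+e_i+e_{i+1}}-B_i\Psi_{v+e_{i+1}} .
\end{equation}
The operator $\sum_\sigma\tau_\sigma$ commutes with left multiplication by constant matrices and by $E$. Applying it to \eqref{eq:forward} removes the corrections and proves \textbf{i}.

\medskip\noindent\textbf{ii. Backward equation.}
Since $\tau_i\Psi_x=\Psi_x$, equation \eqref{eq:SM} gives
\[
\Psi_x\,M_i(\xi_{i+1},\xi_i)=-(s_i\Psi_x)\,M_i(\xi_i,\xi_{i+1}).
\]
Thus the left side is antisymmetric in $\xi_i,\xi_{i+1}$. Multiply \eqref{eq:backward} on the left by $\Psi_x$. Every correction is now antisymmetric and has constant term zero. Hence $(GL)(x,y)=\CT[E\Psi_x\xi^{-y}]$, which equals $(LG)(x,y)$ by \textbf{i}.

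\medskip\noindent\textbf{iii. Initial condition.}
We show that $D=G-I$ vanishes by induction on $n$. The case $n=1$ is clear. For $n\ge2$ put
\[
h(x,y)=x_n-x_{n-1}+|x|-|y| .
\]

First we claim that $D(x,y)=0$ whenever $h(x,y)\ge0$. Because $A_\sigma$ is a power series, $\sigma$ can contribute to $G(x,y)$ only if all the numbers $y_{\sigma(j)}-x_j$ are non-negative. Their sum is $|y|-|x|$. If such a $\sigma$ has $\sigma(i)=n$ with $i<n$, then
\[
|y|-|x|\;\ge\;y_n-x_i\;>\;y_{\sigma(n)}-x_{n-1}\;\ge\;x_n-x_{n-1},
\]
that is, $h(x,y)<0$. So for $h(x,y)\ge0$ only permutations fixing $n$ contribute. Their amplitudes are those of the first $n-1$ particles, and involve neither $\xi_n$ nor the last letter. Thus $G(x,y)$ is $\delta_{x_n,y_n}$ times the corresponding entry for $n-1$ particles, and the claim follows from the induction hypothesis.

Now suppose that $D\ne0$. By the claim we can choose $(x,y)$ with $D(x,y)\neq0$ and with $h(x,y)$ maximal. Let $\bar x=x+e_n\in\W$, so that $h(\bar x,y)=h(x,y)+2$. By \textbf{ii},
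\begin{equation}\label{eq:max}
\sum_{x'}L(\bar x,x')\,D(x',y)=\sum_{y'}D(\bar x,y')\,L(y',y).
\end{equation}
Each pair $(x',y)$ or $(\bar x,y')$ occurring here differs from $(\bar x,y)$ by at most one unit step. Such a step lowers $h$ by at most $1$, with the single exception of the step from $\bar x$ back to $x$. By maximality, every term of \eqref{eq:max} vanishes except $L(\bar x,x)D(x,y)$. Since $L(\bar x,x)=1$, we get $D(x,y)=0$, a contradiction.
\end{proof}

\section{Total crossing events}\label{se:cross}

In a total crossing the initial word is $c=r^{n_r}\cdots1^{n_1}$ and the final word is $\bar c=1^{n_1}\cdots r^{n_r}$. The equal letters of $c$ divide $\{1,\dots,n\}$ into intervals, which we call blocks. Let $H\subset S_n$ be the subgroup preserving each block. Let $\pi_0$ be the permutation whose list $\pi_0(1),\dots,\pi_0(n)$ runs through the blocks in reverse order, and through each block in increasing order. Put
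\[
K=\prod_{i<j}\kappa(\xi_i,\xi_j),\qquad K_0=\prod_{i<j,\ c_i=c_j}\kappa(\xi_i,\xi_j).
\]

\begin{lem}\label{lem:cross}
For all $q\ge0$,
\begin{equation}\label{eq:element}
\langle\bar c|\Psi_x|c\rangle=K\sum_{\rho\in H}\rho\left(\frac{\pi_0(\xi^x)}{K_0}\right).
\end{equation}
\end{lem}

\begin{proof}
Every permutation is uniquely a product $\rho\pi$, where $\rho\in H$ and $\pi$ has no inversion within a block. Its term in $\Psi_x$ is
\[
\tau_\rho\tau_\pi(\xi^x)=\rho\bigl(\pi(\xi^x)A_\pi\bigr)A_\rho .
\]
On two equal letters $S_i(a,b)$ acts as the scalar $(1+q)\kappa(a,b)-1=\kappa(a,b)/\kappa(b,a)$. Taking the product over the inversions of $\rho$ gives
\[
A_\rho|c\rangle=\frac{K_0}{\rho K_0}\,|c\rangle .
\]

Next let $d=\sum_{k<l}n_kn_l$. The product $A_\pi$ has at most $d$ factors, with equality only for $\pi=\pi_0$. Each factor either leaves a word alone or exchanges two adjacent letters. Passing from $c$ to $\bar c$ takes at least $d$ exchanges, so $\langle\bar c|A_\pi|c\rangle=0$ unless $\pi=\pi_0$. For $\pi_0$ every factor $S_\bullet(\xi_i,\xi_j)$ must exchange a strictly decreasing pair of letters, which it does with coefficient $\kappa(\xi_i,\xi_j)$. Hence $\langle\bar c|A_{\pi_0}|c\rangle=K/K_0$. This function is invariant under $H$, and \eqref{eq:element} follows.
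\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:cross} with $y_{n+1-j}=\mu_j$, and with $x$ the increasing list of final positions. Substitute $\xi_{n+1-j}=\theta(z_j)$. For $\xi=\theta(z)$ we have
\[
\frac{\dd\xi}{\xi}=-\frac{(1-q)\,\dd z}{(1-z)(1-qz)},\qquad
\xi^{-1}+q\xi-1-q=\frac{(1-q)^2z}{(1-z)(1-qz)} .
\]
A small circle about $\xi=0$ becomes a small circle around $z=1$, and the minus sign is absorbed by orienting it negatively. By \eqref{eq:theta},
\[
K=\prod_{i<j}\frac{z_j-z_i}{z_j-qz_i},\qquad
\xi^{-y}=\prod_{j}\theta(z_j)^{-\mu_j},\qquad
\frac{\pi_0(\xi^x)}{K_0}=\prod_{k=1}^r\Biggl[\prod_{i<j}\frac{z^{(k)}_j-qz^{(k)}_i}{z^{(k)}_j-z^{(k)}_i}\prod_{i}\theta\bigl(z^{(k)}_i\bigr)^{\lambda^{(k)}_i}\Biggr].
\]
The sum over $H$ symmetrizes each of the $r$ brackets separately, and so gives $\prod_k\mathsf F_{\lambda^{(k)}}(z^{(k)})$ by \eqref{eq:F}. This is \eqref{eq:cross}.
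\end{proof}

\section{Reduction to the 2-TASEP}\label{se:2TASEP}

Now take $q=0$ and $r=2$, and write $z$ for $\xi$. Define
\[
\phi_l(u)=\frac1{1-z_l}\prod_{j<l}\frac{u-z_j}{1-z_j},\qquad
\Delta_p=\det\bigl[(1-u_\alpha)^{-\beta}\phi_{p_\beta}(u_\alpha)\bigr]_{1\le\alpha,\beta\le m},\qquad
N=\prod_{j=1}^n(1-z_j)^{-j},
\]
and let $W=N\sum_p\Delta_p|p\rangle$. The sum over $S_m$ in \eqref{eq:P} is the expansion of a determinant, so
\begin{equation}\label{eq:PW}
P(\nu,p;t)=\frac{e^{tE}}{N}\prod_{\alpha=1}^m(1-u_\alpha)^\alpha\sum_{\pi\in S_n}\sgn(\pi)\,\pi\bigl(z^\nu\langle p|W\rangle\bigr),
\end{equation}
where $\pi$ permutes the $z$-variables only. We need two properties of $\Delta_p$.

\begin{lem}\label{lem:exchange}
For $1\le i<n$ we have $s_iW=-S_i(z_i,z_{i+1})W$.
\end{lem}

\begin{proof}
Put $a=z_i$ and $b=z_{i+1}$, and label $\Delta$ by the letters in places $i,i+1$, keeping the other letters fixed. We have $-S_i(a,b)=1-\kappa(a,b)T_i$, where $T_i$ sorts these two letters, and
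\[
1-\kappa(a,b)=\frac{1-b}{1-a}=\frac{s_iN}{N}.
\]
The assertion therefore says that
\[
\Delta_{11},\qquad(1-a)\Delta_{21},\qquad\Delta_{12}+\Delta_{21},\qquad\Delta_{22}
\]
are symmetric in $a,b$. Each $\phi_l$ with $l\ne i,i+1$ is symmetric. With $g=\prod_{j<i}(u-z_j)/(1-z_j)$, so are
\[
(1-a)\phi_i=g\qquad\text{and}\qquad\phi_i+\phi_{i+1}=g\,\frac{1+u-a-b}{(1-a)(1-b)} .
\]
This settles the first three cases. In $\Delta_{22}$ two adjacent columns have entries $(1-u)^{-\beta}g/(1-a)$ and $(1-u)^{-\beta-1}\phi_{i+1}$. Adding $(1-b)^{-1}$ times the first to the second turns the second into $(1-u)^{-\beta-1}g/(1-b)$. So $\Delta_{22}$ is symmetric too.
\end{proof}

\begin{lem}\label{lem:u}
With the contours of Theorem~\ref{thm:2TASEP},
\[
\oint\Delta_p\prod_{\alpha=1}^m\Biggl[(1-u_\alpha)^\alpha\prod_{j\le\inp_\alpha}\frac{1-z_j}{u_\alpha-z_j}\,\frac{\dd u_\alpha}{2\pi\ii}\Biggr]=\delta_{p,\inp}.
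\]
\end{lem}

\begin{proof}
Integrating row by row gives $\det J$, where
\[
J_{\alpha\beta}=\oint\frac{\dd u}{2\pi\ii}\,(1-u)^{\alpha-\beta}\phi_{p_\beta}(u)\prod_{j\le\inp_\alpha}\frac{1-z_j}{u-z_j}.
\]
If $p_\beta>\inp_\alpha$ there is no pole inside the contour, so $J_{\alpha\beta}=0$. If $p_\alpha=\inp_\alpha$ the integrand of $J_{\alpha\alpha}$ is $1/(u-z_{p_\alpha})$, so $J_{\alpha\alpha}=1$. Hence $J$ is unitriangular when $p=\inp$.

Otherwise let $\beta$ be the first index with $p_\beta\ne\inp_\beta$. If $p_\beta>\inp_\beta$, the first $\beta$ rows vanish outside the first $\beta-1$ columns, so $\det J=0$. If $p_\beta<\inp_\beta$, then column $\beta$ vanishes. Indeed, for $\alpha<\beta$ we have $p_\beta>\inp_\alpha$. For $\alpha\ge\beta$ the integrand has no pole outside the contour, and its degree at infinity is $\alpha-\beta+p_\beta-1-\inp_\alpha\le p_\beta-1-\inp_\beta\le-2$.
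\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2TASEP}]
Lemma~\ref{lem:exchange} and the recursion \eqref{eq:A} give $\sgn(\pi)\,\pi W=A_\pi W$ for every $\pi$. Thus \eqref{eq:PW} becomes
\[
P(\nu,p;t)=e^{tE}\prod_{\alpha=1}^m(1-u_\alpha)^\alpha\sum_{p'}\langle p|\Psi_\nu|p'\rangle\,\Delta_{p'} .
\]
The free evolution is now immediate, and the boundary conditions are \eqref{eq:BC} at $q=0$. By Lemma~\ref{lem:u}, the $u$-integrals in \eqref{eq:2TASEP} select $p'=\inp$. What remains is $\CT[e^{tE}\langle p|\Psi_\nu|\inp\rangle z^{-\mu}]$, which is the transition probability by Theorem~\ref{thm:general}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:YB}}\label{se:YB}

We check the defining relations of $S_n$. Clearly $\tau_i$ and $\tau_j$ commute when $|i-j|>1$. Two applications of \eqref{eq:SM} give $S_i(b,a)S_i(a,b)=1$, because $M_i$ is invertible near the origin. Hence $\tau_i^2=1$. The braid relation involves three consecutive places, say $1,2,3$, and amounts to
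\begin{equation}\label{eq:YB}
S_1(\xi_2,\xi_3)S_2(\xi_1,\xi_3)S_1(\xi_1,\xi_2)=S_2(\xi_1,\xi_2)S_1(\xi_1,\xi_3)S_2(\xi_2,\xi_3).
\end{equation}

By \eqref{eq:T} we have $T_i^2=(1-q)T_i+q$. It follows that $R=T_1T_2T_1-T_2T_1T_2$ satisfies
\[
RT_1=(1-q-T_2)R,\qquad RT_2=(1-q-T_1)R,
\]
so $\ker R$ is stable under $T_1$ and $T_2$. It contains every weakly decreasing word of three letters, since both products reverse such a word. Every word arises from a weakly decreasing one by applying $T_1$ and $T_2$ to decreasing pairs. Thus $R=0$. Expanding, we obtain for all scalars $\alpha,\beta,\gamma$
\[
(T_1+\gamma)(T_2+\beta)(T_1+\alpha)-(T_2+\alpha)(T_1+\beta)(T_2+\gamma)=\bigl[\beta(\alpha+\gamma+1-q)-\alpha\gamma\bigr](T_1-T_2).
\]

Let $q\ne1$. By \eqref{eq:theta},
\[
S_i(a,b)=\kappa(a,b)\left(T_i+\frac{q-1}{1-\theta(b)/\theta(a)}\right).
\]
With $u=\theta(\xi_2)/\theta(\xi_1)$ and $v=\theta(\xi_3)/\theta(\xi_2)$, the scalars that occur in \eqref{eq:YB} are
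\[
\alpha=\frac{q-1}{1-u},\qquad\beta=\frac{q-1}{1-uv},\qquad\gamma=\frac{q-1}{1-v}.
\]
For these the square bracket vanishes, because $\frac1{1-u}+\frac1{1-v}-1=\frac{1-uv}{(1-u)(1-v)}$. This proves \eqref{eq:YB} for $q\neq1$, and the case $q=1$ follows by continuity. \qed

\end{document}
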